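\documentclass[preprint,prd,noshowpacs,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{The least field momentum of a Dirac string}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A straight Dirac string, regarded as a real line of magnetic flux, is known to store field momentum when an electric charge is nearby. Here we determine how far this momentum can be reduced by bending the string, splitting it into strands or adding loops, when every strand obeys the Dirac condition. For $qg=n\hbar/2$ and a charge at distance $R$, the magnitude of the field momentum, averaged over directions, always exceeds $\frac23\sqrt n\,\hbar/R$. At large $n$ this coefficient is within one percent of the best possible. For $n=1$ and $n=2$ the exact minima are $\pi\hbar/4R$ and $\hbar/R$, and only the strings of Dirac and of Schwinger reach them. For every $n$ the subtracted mean square momentum is minimized precisely by $n$ radial strands through Fekete points of the sphere. Without the Dirac condition the average can be made arbitrarily small. The condition imposed to hide the string is thus what keeps its momentum from being removed.
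\end{abstract}

\maketitle

\section{Dirac strings of arbitrary shape}

We start from the string description of a magnetic charge $g$ at the origin, in Gaussian units with $c=1$. A field ${\bf B}=\nabla\times{\bf A}$ has no net flux through a closed surface, so the Coulomb flux $4\pi g$ must be brought back to the origin. Dirac's potential ${\bf A}=(g/r)\tan(\theta/2)\,\hat{\boldsymbol\varphi}$ \cite{dirac,dirac1} brings it back along the negative $z$-axis. After regularization its curl is \cite{heras}
\begin{equation}
\label{b-dirac}
{\bf B}=g\frac{\hat{\bf r}}{r^2}+4\pi g\,\delta(x)\delta(y)\Theta(-z)\,\hat{\bf z}~.
\end{equation}
The string gives no Aharonov-Bohm phase to an electric charge $q$ if $qg=n\hbar/2$ with $n$ an integer. We take $n\ge1$, since reversing the sign of $n$ only reverses the momenta below.

Gonuguntla and Singleton \cite{gs} showed that the field \eqref{b-dirac} and a charge $q$ at rest at ${\bf r}_0$ store the field momentum
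\begin{equation}
\label{p-dirac}
{\bf P}=\frac{qg}{r_0}\tan\frac{\theta_0}{2}\,\hat{\boldsymbol\varphi}~.
\end{equation}
The center-of-energy theorem \cite{coleman} then requires an opposite hidden momentum in the string, and they concluded that the regularized string is physical. The same balance holds in two models where the flux returns along a sheet \cite{gs-wy,ruz}. Each of these calculations treats one prescribed return path. A Dirac string, however, may follow any curve, and it may be divided, as in Schwinger's choice of two opposite half-lines \cite{schwinger}. The momenta due to different pieces are vectors and can cancel. This leaves open whether a better chosen string could make the momentum negligible.

We therefore allow a general network. A {\it string} $\Gamma$ will be a locally finite union of oriented $C^1$ arcs, called strands, which meet only at their ends. Each strand carries a flux $2\pi\hbar k/q$ with $k$ a nonzero integer. This is the Dirac condition, which must hold strand by strand \cite{tyutin}. Flux is conserved at every end point except the origin, where a net $n$ units arrive. The strands may branch, turn back, form knots or close into loops. At large distances we ask only that
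\begin{equation}
\label{conv}
\int_\Gamma\frac{|k|\,dl}{1+|{\bf y}|^2}<\infty~,
\end{equation}
which makes the momentum integral converge absolutely. The magnetic field is
\begin{equation}
\label{b-gen}
{\bf B}=g\frac{\hat{\bf r}}{r^2}+{\bf S}~,\qquad
{\bf S}({\bf r})=\frac{2\pi\hbar}{q}\int_\Gamma k\,\delta({\bf r}-{\bf y})\,d{\bf y}~,\qquad
\nabla\cdot{\bf S}=-4\pi g\,\delta({\bf r})~.
\end{equation}

\section{Field momentum of a general string}

Place the charge $q$ at a point ${\bf r}_0$ off the string. For the Coulomb part of \eqref{b-gen} the vector ${\bf E}\times{\bf B}$ circles the line joining the two charges and integrates to zero. The string part gives
\begin{equation}
\label{p-gen}
{\bf P}({\bf r}_0)=\frac1{4\pi}\int{\bf E}\times{\bf S}\,d^3x
=\frac\hbar2\int_\Gamma k\,\frac{d{\bf y}\times({\bf r}_0-{\bf y})}{|{\bf r}_0-{\bf y}|^3}~.
\end{equation}
The hidden momentum is $-\int\phi\,{\bf J}\,d^3x$ \cite{babson}, where $\phi$ is the potential of $q$ and ${\bf J}=\nabla\times{\bf S}/4\pi$. Integration by parts turns this into $-{\bf P}$. There is no contribution from infinity, because a smooth cutoff at radius $\Lambda$ leaves an error bounded by a multiple of the tail of \eqref{conv}. All our bounds therefore apply to the hidden momentum as well.

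Equation \eqref{p-gen} is the Biot-Savart integral for the source $q{\bf S}$. Its curl with respect to ${\bf r}_0$ is the transverse part of that source, so by \eqref{b-gen}
\begin{equation}
\label{curl}
\nabla\cdot{\bf P}=0~,\qquad\nabla\times{\bf P}=q{\bf B}~.
\end{equation}
This is the familiar statement that ${\bf P}=q{\bf A}$ in the Coulomb gauge \cite{calkin}. Off the string ${\bf P}$ is harmonic, and hence real analytic.

It follows that {\it the values of ${\bf P}$ on one sphere determine the whole string}. Suppose that two strings with the same $n$ give the same ${\bf P}$ on a sphere. The difference of the two momenta has no curl or divergence off the strings. Its tangential derivatives vanish on the sphere, and the curl and divergence equations make its normal derivatives vanish too. A harmonic field with zero Cauchy data is zero, and the complement of the strings is connected. The two momenta thus agree almost everywhere, and \eqref{curl} gives the same ${\bf S}$ for both.

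Call the sphere $r_0=R$ {\it regular} if it contains no end of a strand and meets all strands transversally. By Sard's theorem this holds for almost every $R$. On a regular sphere define the dimensionless momentum
\begin{equation}
{\bf p}({\bf x})=\frac R\hbar\,{\bf P}(R{\bf x})~,\qquad|{\bf x}|=1~,
\end{equation}
and write $\langle\cdot\rangle=\frac1{4\pi}\int\cdot\;d\Omega$ for the average over ${\bf x}$. The string crosses the sphere in finitely many directions ${\bf x}_i$ and carries $d_i$ units of flux inward at each. The $d_i$ are nonzero integers {\it of either sign}, with $\sum d_i=n$.

For a region $K$ of the unit sphere let $A$ be its area, $L$ its perimeter and $d$ the sum of the $d_i$ inside it. If the boundary avoids the ${\bf x}_i$ and is traversed clockwise as seen from outside, then \eqref{curl} and Stokes' theorem give
\begin{equation}
\label{stokes}
C\equiv\oint_{\partial K}{\bf p}\cdot d{\bf l}=2\pi d-\frac n2A~.
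\end{equation}
For a cap of angular radius $\theta$ containing one unit of flux, $C=2\pi h(\theta)$ and $C/L=v(\theta)$, where
\begin{equation}
h(\theta)=1-\frac n2(1-\cos\theta)~,\qquad v(\theta)=\frac{h(\theta)}{\sin\theta}~.
\end{equation}
Both functions decrease to zero at the angle $\theta_n$ given by $\cos\theta_n=1-2/n$, where the cap has area $4\pi/n$.

We can now state our three results. They hold for every string and every regular sphere.

(i) For every convex nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}
\label{main}
\langle\Phi(|{\bf p}|)\rangle\ \ge\ \langle\Phi(v)\rangle_n\equiv\frac n2\int_0^{\theta_n}\Phi(v(\theta))\sin\theta\,d\theta~.
\end{equation}
In particular, $\Phi(t)=t$ gives
\begin{equation}
\label{mean}
R\,\langle|{\bf P}|\rangle\ \ge\ m_n\hbar~,\qquad
m_n=\frac n2\left[\sqrt{n-1}-(n-2)\arcsin\frac1{\sqrt n}\right]>\frac23\sqrt n~,
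\end{equation}
with $m_1=\pi/4$ and $m_2=1$. Suppose that $\Phi(t)>0$ for $t>0$ and that the right side of \eqref{main} is finite, as for $\Phi(t)=t^\alpha$ with $1\le\alpha<2$. Then equality holds in just two cases: $n=1$ with Dirac's straight string, and $n=2$ with Schwinger's two opposite half-lines of unit flux.

(ii) The mean square of ${\bf p}$ diverges. After a subtraction which depends only on $n$, given in \eqref{Q} below, it is minimized precisely by the strings made of $n$ radial half-lines of unit flux whose directions minimize
\begin{equation}
\label{W}
W=-\sum_{i\ne j}\ln|{\bf x}_i-{\bf x}_j|~.
\end{equation}
The sum is over ordered pairs. Such directions are known as Fekete points.

(iii) Let $\mu_n$ be the infimum of $R\langle|{\bf P}|\rangle/\hbar$ over all strings. Then
\begin{equation}
\label{large-n}
\frac23\ \le\ \liminf_{n\to\infty}\frac{\mu_n}{\sqrt n}\ \le\ \limsup_{n\to\infty}\frac{\mu_n}{\sqrt n}\ <\ 0.673~.
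\end{equation}

\section{Lower bound on the field momentum}

We prove \eqref{main} by sweeping the sphere with curves on which \eqref{stokes} forces a large circulation. The difficulty comes from crossings with $d_i<0$, which can screen the others. To handle them we use the growing and merging of vortex balls introduced by Jerrard \cite{jerrard} and Sandier \cite{sandier}. For $n\ge2$ the method must be modified, because enclosing two balls in a larger one takes in too much Coulomb flux.

Define
\begin{equation}
f(\theta)=2\pi\sin\theta\,\Phi(v)=2\pi h\,\frac{\Phi(v)}v~,\qquad0<\theta<\theta_n~.
\end{equation}
By convexity $\Phi(t)/t$ is nondecreasing, so $f$ is nonincreasing. The claim \eqref{main} reads $\int\Phi(|{\bf p}|)\,d\Omega\ge n\int_0^{\theta_n}f\,d\theta$. Suppose that a region with $d\ge1$ satisfies
\begin{equation}
\label{good}
C\ge2\pi d\,h(\theta)~,\qquad C/L\ge v(\theta)~.
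\end{equation}
Jensen's inequality on its boundary then gives
\begin{equation}
\label{jensen}
\oint_{\partial K}\Phi(|{\bf p}|)\,dl\ \ge\ L\,\Phi(C/L)\ \ge\ C\,\frac{\Phi(v(\theta))}{v(\theta)}\ \ge\ d\,f(\theta)~.
\end{equation}
When a boundary moves outward at unit speed, the integral over the swept region is the time integral of the left side of \eqref{jensen}, by the coarea formula.

First take $n=1$, so that $\theta_n=\pi$. We regard $\theta$ as a time. At time $\theta$ we keep a family of disjoint closed caps which cover the ${\bf x}_i$ and whose radii add up to $\theta$. Initially the caps are the points ${\bf x}_i$. Since the total flux is one unit, some cap has $d\ge1$. Expand it at unit speed until it touches another. Two caps which meet lie in a cap whose radius is the sum of theirs. Replace them by such a cap, repeat until the family is disjoint, and resume with any cap having $d\ge1$. There are only finitely many mergers, so the process runs until $\theta=\pi$.

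The expanding cap has a radius $\rho\le\theta$ and satisfies \eqref{good} with $\rho$ in place of $\theta$. It therefore contributes at a rate of at least $f(\rho)\ge f(\theta)$. The union of the caps only increases, so no region is swept twice. This proves \eqref{main} for $n=1$.

Now take $n\ge2$, so that $\theta_n\le\pi/2$. At time $\theta<\theta_n$ we keep a family of disjoint {\it clusters}, each a finite union of closed caps centered on crossings. Each cluster carries a number $G\ge0$. Initially the clusters are the points ${\bf x}_i$, with $G=0$. A cluster is called {\it active} if
\begin{equation}
d\ge1\qquad\text{and}\qquad G=d\sin\theta~.
\end{equation}
In an active cluster all radii increase at unit speed, and $G$ increases so as to remain equal to $d\sin\theta$. The other clusters, and their values of $G$, stay fixed. When two clusters touch we replace them by their union and add their values of $G$.

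Every cluster always has $G\ge d\sin\theta$. This inequality survives addition, and a cluster becomes active as soon as it is about to fail. An active cluster stays active until it merges, so there are only finitely many activations and mergers.

We have to show that active clusters satisfy \eqref{good}. Let $K_s$ be the set of points within distance $s$ of a cluster $K$, and put
\begin{equation}
F_\tau(K)=\frac{L(K)\cos\tau+A(K)\sin\tau}{2\pi}~.
\end{equation}
For a cap of radius $s$ this equals $\sin\tau-\sin(\tau-s)$. We claim that every cluster present at time $\theta$ obeys
\begin{equation}
\label{inv}
F_\tau(K_s)\le G+\sin\tau-\sin(\tau-s)\qquad\text{for }s\ge0,\quad\theta+s\le\tau\le\frac\pi2~.
\end{equation}
Initially this is an equality. While a cluster stays fixed the range of $(s,\tau)$ only shrinks, so the claim persists.

Next let $K$ grow from time $\theta$ to $\theta+r$, so that it becomes $K_r$ and $G$ becomes $G'$. For $\theta+r+s\le\tau\le\pi/2$ the concavity of the sine gives
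\[
\sin(\tau-s)-\sin(\tau-s-r)\le\sin(\theta+r)-\sin\theta\le G'-G~.
\]
Together with \eqref{inv} for $K_{r+s}$, this gives \eqref{inv} for the grown cluster.

Finally let $K$ and $K'$ touch. Area obeys inclusion-exclusion, and the perimeters of a union and an intersection add up to at most the perimeters of the two sets. Hence
\begin{equation}
\label{submod}
F_\tau(K_s\cup K'_s)\le F_\tau(K_s)+F_\tau(K'_s)-F_\tau(K_s\cap K'_s)~.
\end{equation}
The intersection contains the cap of radius $s$ about a point of contact. It thus has the area of a cap of some radius $\rho$ with $s\le\rho\le\pi$. Among sets of given area on the sphere a cap has the least perimeter, so
\[
F_\tau(K_s\cap K'_s)\ge\sin\tau+\sin(\rho-\tau)\ge\sin\tau+\sin(s-\tau)~.
\]
The last step uses $-\pi/2\le s-\tau\le0$ and $s-\tau\le\rho-\tau\le\pi$. Inserting this in \eqref{submod} gives \eqref{inv} for the union, and the claim is proved.

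For an active cluster set $s=0$ and $\tau=\theta$ in \eqref{inv}. With $X=2\pi d-A$ the result is
\begin{equation}
\label{perim}
L\le X\tan\theta~.
\end{equation}
This also controls the area. Every cluster satisfies $A\le2\pi G\tan(\theta/2)$. The inequality holds initially, and it is preserved by waiting and by merging. For an active cluster it is equivalent to
\begin{equation}
\label{area}
X\ge2\pi d\cos\theta~.
\end{equation}
During growth $dX/d\theta=-L\ge-X\tan\theta$. Thus $X/\cos\theta$ does not decrease, and \eqref{area} is preserved.

By \eqref{stokes} we have $C=\frac n2X-(\frac n2-1)2\pi d$, so \eqref{area} gives $C\ge2\pi d\,h(\theta)>0$. Using \eqref{perim}, \eqref{area} and $n\ge2$ we also find
\begin{equation}
\frac CL\ \ge\ \left[\frac n2-\Big(\frac n2-1\Big)\frac{2\pi d}X\right]\cot\theta\ \ge\ \left[\frac n2-\frac{n/2-1}{\cos\theta}\right]\cot\theta=v(\theta)~.
\end{equation}
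So \eqref{good} holds. Let $N(\theta)$ be the sum of $d$ over the active clusters. The swept regions are disjoint, and \eqref{jensen} yields
\begin{equation}
\label{sweep}
\int\Phi(|{\bf p}|)\,d\Omega\ \ge\ \int_0^{\theta_n}N f\,d\theta~.
\end{equation}
At a given moment $N$ may be smaller than $n$. However, summing $G\ge d\sin\theta$ over all clusters gives
\begin{equation}
\label{ahead}
\int_0^\theta N(\theta')\cos\theta'\,d\theta'=\sum G\ \ge\ n\sin\theta=\int_0^\theta n\cos\theta'\,d\theta'~.
\end{equation}
The ratio $h/\cos\theta=\frac n2-(\frac n2-1)/\cos\theta$ is nonnegative and nonincreasing, and so is $f/\cos\theta$. The latter is therefore a positive superposition of characteristic functions of intervals starting at zero. Superposing \eqref{ahead} in the same way gives $\int Nf\,d\theta\ge n\int f\,d\theta$. With \eqref{sweep} this completes the proof of \eqref{main}.

For $\Phi(t)=t$ the right side of \eqref{main} is $\frac n2\int_0^{\theta_n}h\,d\theta=m_n$. In terms of $\xi=1-h$ the cap average is $\langle\cdot\rangle_n=\int_0^1\cdot\;d\xi$, and
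\begin{equation}
\label{v-xi}
v=\frac{n(1-\xi)}{2\sqrt{\xi(n-\xi)}}~.
\end{equation}
Since $n-1<n-\xi<n$, this gives $m_n>\frac23\sqrt n$ and $m_n/\sqrt n\to\frac23$. This establishes \eqref{mean}.

\section{Strings of least field momentum}

We first settle the case of equality in (i). Substitution shows that the strings of Dirac and Schwinger give equality for $n=1$ and $n=2$ respectively. Conversely, assume equality, with $\Phi$ as specified in (i). Then $\Phi$ is strictly increasing, and every step of \eqref{jensen} must be an equality at almost all times.

Take any crossing ${\bf x}_1$ with $d_1\ge1$. In either construction we may let a cap about ${\bf x}_1$ grow from time zero. Use polar coordinates $(\theta,\varphi)$ about ${\bf x}_1$, with $\varphi$ increasing clockwise. For small $\theta$ the circulation is $C=2\pi(d_1-1+h)$. This exceeds $2\pi d_1h$ unless $d_1=1$, so every positive crossing has unit flux.

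Equality also requires ${\bf p}=|{\bf p}|\,\hat{\boldsymbol\varphi}$ on the growing circles. The radial and $\hat{\boldsymbol\theta}$ components of ${\bf p}$ thus vanish near ${\bf x}_1$, and by analyticity they vanish on the whole punctured sphere. Write ${\bf p}=\lambda\,\hat{\boldsymbol\varphi}/\sin\theta$. Away from crossings \eqref{stokes} gives $\partial_\theta\lambda=-\frac n2\sin\theta$. Hence $\lambda=h(\theta)+\lambda_0(\varphi)$ on all but finitely many meridians. The circulation around a coordinate rectangle is then $-\frac n2A$, so no such rectangle encloses any string flux.

The only other possible crossing is therefore $-{\bf x}_1$, with flux $n-1$. This flux must be $0$ or $1$, so $n\le2$. In both cases the cap about ${\bf x}_1$ grows undisturbed until $\theta_n$, and $\lambda\ge0$ throughout it. Letting $\theta\to\theta_n$ gives $\lambda_0\ge0$, while \eqref{stokes} gives $\int\lambda_0\,d\varphi=0$. Thus $\lambda_0=0$, and ${\bf p}$ equals $\frac12\cot(\theta/2)\,\hat{\boldsymbol\varphi}$ for $n=1$ and $\cot\theta\,\hat{\boldsymbol\varphi}$ for $n=2$. These are the momenta of the Dirac and Schwinger strings. Since one sphere determines the whole string, (i) is proved.

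We turn to (ii). To cut off the divergent mean square we continue $t^2$ linearly beyond a large value $T$. With $(a)_+=\max(a,0)$, let
\begin{equation}
\Phi_T(t)=t^2-(t-T)_+^2=2\int_0^T(t-u)_+\,du~.
\end{equation}
The subtracted mean square is
\begin{equation}
\label{Q}
Q=\lim_{T\to\infty}\Big[\langle\Phi_T(|{\bf p}|)\rangle-\langle\Phi_T(v)\rangle_n\Big]=2\int_0^\infty\Delta(u)\,du~,
\end{equation}
where $\Delta(u)=\langle(|{\bf p}|-u)_+\rangle-\langle(v-u)_+\rangle_n$. By \eqref{main} we have $\Delta(u)\ge0$, so the limit exists in $[0,\infty]$. We may assume that ${\bf p}$ is integrable, since otherwise $Q=\infty$.

We compare the given string with the string made of radial half-lines through the same ${\bf x}_i$, with the same $d_i$. The calculation follows the pattern of the renormalized vortex energy of Bethuel, Brezis and H\'elein \cite{bbh}. Adding rotated copies of \eqref{p-dirac}, the radial string has the momentum
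\begin{equation}
{\bf p}_*=\nabla U\times{\bf x}~,\qquad U=\sum_id_i\ln|{\bf x}-{\bf x}_i|~.
\end{equation}
Here derivatives are taken on the unit sphere. One has $\nabla^2U=2\pi\sum_id_i\delta_{{\bf x}_i}-n/2$ and $\langle U\rangle=n(\ln2-\frac12)$.

Near ${\bf x}_i$ define $\varrho$ by $U=d_i\ln\varrho+U_i$, where $U_i=\sum_{j\ne i}d_j\ln|{\bf x}_i-{\bf x}_j|$. Then $\varrho$ is the distance to ${\bf x}_i$ up to a factor $1+O(\varrho)$, and $|{\bf p}_*|$ differs from $|d_i|/\varrho$ by at most a constant $M$. Let $D_i$ be the small disk $\varrho<\epsilon_i\equiv|d_i|/(T-M)$. Put $w=\varrho/\epsilon_i$ in $D_i$ and $w=1$ outside the disks. For large $T$ we have $|w{\bf p}_*|\le T$ everywhere. Since $\Phi_T(|{\bf p}|)$ is the maximum of $2{\bf p}\cdot{\bf Y}-|{\bf Y}|^2$ over $|{\bf Y}|\le T$,
\begin{equation}
Z_T\equiv\Phi_T(|{\bf p}|)-2w\,{\bf p}\cdot{\bf p}_*+w^2|{\bf p}_*|^2\ \ge\ 0~.
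\end{equation}
At each point other than the crossings, $Z_T=|{\bf p}-{\bf p}_*|^2$ once $T$ is large enough.

The field ${\bf p}_*$ is tangent to the level curves of $U$ and has magnitude $|\nabla U|$, while $w$ is constant on each such curve. By \eqref{stokes}, ${\bf p}-{\bf p}_*$ has zero circulation around each of them. The coarea formula then gives $\langle w\,{\bf p}_*\cdot({\bf p}-{\bf p}_*)\rangle=0$, and so
\begin{equation}
\langle\Phi_T(|{\bf p}|)\rangle=\big\langle(2w-w^2)|\nabla U|^2\big\rangle+\langle Z_T\rangle~.
\end{equation}
The integral of the first term over $D_i$ tends to $2\pi d_i^2\int_0^1(2-w)\,dw=3\pi d_i^2$. Outside the disks, Green's identity gives
\[
\int|\nabla U|^2d\Omega=2\pi n^2\Big(\ln2-\frac12\Big)-2\pi\sum_id_i\,(d_i\ln\epsilon_i+U_i)+o(1)~.
\]
Collecting terms,
\begin{equation}
\label{ms}
\langle\Phi_T(|{\bf p}|)\rangle=\frac12\sum_i\left[d_i^2\Big(\ln\frac T{|d_i|}+\frac32\Big)-d_iU_i\right]+\frac{n^2}2\Big(\ln2-\frac12\Big)+\langle Z_T\rangle+o(1)~.
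\end{equation}

The subtraction in \eqref{Q} follows from \eqref{v-xi}. We have $v=T$ at $\xi_0=(1+o(1))\,n/4T^2$, and the range $\xi<\xi_0$ contributes $3n/4+o(1)$. On the remaining range we integrate $v^2=\frac n4\big[\frac1\xi+\frac{(n-1)^2}{n-\xi}-n\big]$. The result is
\begin{eqnarray}
\label{ms-cap}
\langle\Phi_T(v)\rangle_n&=&\frac n2\Big(\ln T+\frac32\Big)+\frac12W_n^0+\frac{n^2}2\Big(\ln2-\frac12\Big)+o(1)~,\\
\label{W0}
W_n^0&=&-n^2\ln2+\frac n2\ln\frac4n+\frac{n(n-1)^2}2\ln\frac n{n-1}~,
\end{eqnarray}
where the last term of \eqref{W0} is zero for $n=1$.

Unless every $d_i=1$ we have $\sum d_i^2>\sum d_i=n$, and comparing \eqref{ms} with \eqref{ms-cap} gives $Q=\infty$. If every $d_i=1$, then $-\sum U_i=W$, and Fatou's lemma gives
\begin{equation}
\label{Q-bound}
Q\ \ge\ \frac12\,(W-W_n^0)+\big\langle|{\bf p}-{\bf p}_*|^2\big\rangle~.
\end{equation}
For the radial string itself, $Z_T$ vanishes outside the disks. Inside them put $t=|{\bf p}_*|$ and $t'=\min(t,T)$. Then $T-2M\le wt\le t'$, so $Z_T=(t'-wt)(2t-t'-wt)\le4Mt$. Hence $\langle Z_T\rangle\to0$, and for $n$ radial strands of unit flux
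\begin{equation}
\label{sumrule}
Q=2\int_0^\infty\Delta(u)\,du=\frac12\,(W-W_n^0)~.
\end{equation}
Let $W_n$ be the minimum of \eqref{W}. Equations \eqref{Q-bound} and \eqref{sumrule} show that the least value of $Q$ over all strings is
\begin{equation}
Q_n=\frac12\,(W_n-W_n^0)~.
\end{equation}
A minimizing string must cross the sphere at Fekete points and have ${\bf p}={\bf p}_*$ there, so it is radial everywhere. This proves (ii).

The sum rule \eqref{sumrule} also shows that these strings nearly saturate \eqref{mean}. The excess $\langle|{\bf p}|\rangle-m_n$ is $\Delta(0)$, and $\Delta$ can fall only slowly from this value. Let $n\ge2$ and $\kappa=\sqrt{n-1}/n$. Since $\xi(n-\xi)\le n-1$, equation \eqref{v-xi} gives $v\ge(1-\xi)/2\kappa$, and hence $\langle(u-v)_+\rangle_n\le\kappa u^2$. Using $(|{\bf p}|-u)_+\ge|{\bf p}|-u$ and $(v-u)_+=v-u+(u-v)_+$ we get
\begin{equation}
\Delta(u)\ge\Delta(0)-\kappa u^2~.
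\end{equation}
Because $\Delta$ is nonnegative for {\it all} $u$, we may integrate the positive part of the right side. This gives $Q\ge\frac43\Delta(0)^{3/2}\kappa^{-1/2}$. Applied to a Fekete string, it yields
\begin{equation}
\label{two-sided}
m_n\ \le\ \mu_n\ \le\ m_n+\left(\frac{9\sqrt{n-1}}{16\,n}\,Q_n^2\right)^{1/3}.
\end{equation}
For $n=3,4,6,12$ the Fekete points are the vertices of regular figures \cite{cohn}, and everything in \eqref{two-sided} is known in closed form. Rounding the bounds outward, one finds the following values of $R\langle|{\bf P}|\rangle/\hbar$.

\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$n$ & directions & $W_n$ & range for $\mu_n$ & Dirac's string, $n\pi/4$\\
\hline
3 & triangle & $-3\ln3$ & $1.198$--$1.273$ & $2.356$\\
4 & tetrahedron & $-6\ln(8/3)$ & $1.369$--$1.406$ & $3.142$\\
6 & octahedron & $-18\ln2$ & $1.661$--$1.689$ & $4.712$\\
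12 & icosahedron & $-6\ln[4(16/5)^5]$ & $2.329$--$2.357$ & $9.425$\\
\hline
\end{tabular}
\end{center}

For large $n$ we use the theorem of B\'etermin and Sandier \cite{betermin}, which states that
\begin{eqnarray}
W_n&=&\Big(\frac12-\ln2\Big)n^2-\frac n2\ln n+\gamma\,n+o(n)~,\nonumber\\
\label{bs}
\gamma&\le&2\ln2+\frac12\ln\frac23+3\ln\frac{\sqrt\pi}{\Gamma(1/3)}=-0.0556053\ldots~.
\end{eqnarray}
A recent preprint \cite{openai} reports a proof that this bound on $\gamma$ is an equality, but we need only the inequality. Expanding \eqref{W0} gives an expression of the same form for $W_n^0$, with $\gamma$ replaced by $\ln2-\frac34=-0.0568528\ldots$. Therefore $\lim Q_n/n<6.24\times10^{-4}$, and the last term of \eqref{two-sided} is eventually smaller than $0.0061\sqrt n$. Since $m_n/\sqrt n\to\frac23$, this proves (iii).

\section{Conclusions}

The field momentum found in \cite{gs} for a straight string is present for every string that obeys the Dirac condition, and its average magnitude is at least $m_n\hbar/R$. For the smallest magnetic charge the straight string is the most favorable case. Any bend or added loop, however distant, strictly increases the average on every regular sphere. For larger charges, splitting the string lowers the average from $n\pi\hbar/4R$ to about $0.67\sqrt n\,\hbar/R$, and no further. By Fatou's lemma the lower bounds also hold in the thin limit of any regularization whose momentum converges to \eqref{p-gen} off the string. We have not found the exact value of $\mu_n$ for $n\ge3$. For the mean square, result (ii) identifies the optimal strings for all $n$ in terms of Fekete points, whose efficient construction is the subject of Smale's seventh problem \cite{smale}.

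Flux quantization is essential to these bounds. Suppose that at fixed $q$ and $g$ the strands could carry multiples of $4\pi g/\nu$ for any integer $\nu$. Our results would apply with $n$ replaced by $\nu$ and $\hbar$ by $2qg/\nu$. The least average momentum would be $2qg\mu_\nu/\nu R$, which tends to zero like $\nu^{-1/2}$. A classical string can thus shed as much of its average momentum as one likes. The Dirac condition stops the subdivision at $\nu=n$.

Like the calculation in \cite{gs}, our analysis concerns the field \eqref{b-gen}, in which the string flux counts as part of ${\bf B}$. It does not apply to Dirac's later formulation \cite{dirac1}, where that flux is subtracted from the field strength. Nor does it apply to the Wu-Yang bundle \cite{wu-yang}, which has no return flux, as G\"ockeler and Sch\"ucker have stressed \cite{gockeler}. The sheets of \cite{gs-wy,ruz} spread the flux continuously and are not strings in our sense.

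Several mathematical results are close to \eqref{main}. When all $d_i$ are positive, the case $\Phi(t)=t$ follows from classical estimates of the mean distance to the nearest of $n$ points, and the moment theorem of Fejes T\'oth \cite{fejes} then gives a slightly better constant for $n\ge3$. For $n=2$, equation \eqref{stokes} is the Gauss-Bonnet formula for a unit vector field. The case of two antipodal singularities and $\Phi(t)=\sqrt{1+t^2}-1$ is covered by the area bound of Brito, Chac\'on and Johnson \cite{brito}. Vortex energies with non-quadratic integrands are studied in \cite{irving,li}. The consequence $W_n\ge W_n^0$ of \eqref{sumrule} reproduces a known asymptotic lower bound for the logarithmic energy \cite{beltran}, which goes back to the screening argument of Lieb and Narnhofer \cite{lieb} and has since been improved \cite{marzo}. The string problem requires the comparison with a cap to hold for arbitrarily many crossings of both signs, and for all convex $\Phi$ at once. The cluster estimate \eqref{inv} supplies this.

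\end{document}
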